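# Monotone eigenvalue curves and global symmetry breaking for the Hénon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kübler and Weth proved that the negative singular eigenvalues of a radial solution of the Hénon equation decrease in the exponent α once α is sufficiently large. We prove that they decrease on the whole existence interval for the positive solution, and for every nodal solution when p ≥ 6. In these cases we classify all degeneracy and bifurcation points. In the remaining cases we obtain explicit thresholds that do not depend on the number of nodal domains. We also prove analyticity of the eigenvalues up to α = ∞, and global nonradial bifurcation for every p > 2.

## 1. Introduction

Let $B\subset\mathbb R^N$, $N\ge3$, be the unit ball, let $p>2$, and consider
$$-\Delta u=|x|^\alpha|u|^{p-2}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B. \tag{1.1}$$
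For $K\ge1$ and $\alpha>\alpha_p:=\max\{0,\frac{(N-2)p-2N}{2}\}$, there is a unique radial solution $u_\alpha$ with $K$ nodal domains and $u_\alpha(0)>0$ [10]. We use the following results of Amadori and Gladiali [3], as stated in [9, Proposition 1.2, (1.8), (1.9), Theorem 2.1].

The solution $u_\alpha$ is nondegenerate among radial functions, and the problem
$$-\Delta\psi-(p-1)|x|^\alpha|u_\alpha|^{p-2}\psi=\mu|x|^{-2}\psi,\qquad\psi\in H^1_{0,\rm rad}(B),$$
has exactly $K$ negative eigenvalues $\mu_1(\alpha)<\dots<\mu_K(\alpha)$, all simple. Define $\ell_i(\alpha)>0$ by $-\mu_i=\ell_i(\ell_i+N-2)$. Then $u_\alpha$ is degenerate exactly when some $\ell_i(\alpha)$ is an integer. Its Morse index is
$$\operatorname{ind}u_\alpha=\sum_{i=1}^K\ \sum_{0\le\ell<\ell_i(\alpha)}\dim\mathcal H_\ell, \tag{1.2}$$
where $\mathcal H_\ell$ is the space of spherical harmonics of degree $\ell$. Moreover,
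$$\ell_i(\alpha)>(\alpha+2)/2\qquad\text{for }i<K. \tag{1.3}$$

### Previous results

Kübler and Weth [9, Theorems 1.3 and 1.6] proved that $\mu_i\in C^1(\alpha_p,\infty)$ and that, as $\alpha\to\infty$,
$$\mu_i=\nu_i^*\alpha^2+c_i^*\alpha+o(\alpha),\qquad \mu_i'=2\nu_i^*\alpha+c_i^*+o(1),\qquad \nu_i^*<0. \tag{1.4}$$
Thus $\mu_i'<0$ beyond a non-explicit threshold depending on $N,p,K$. For $p<2^*:=2N/(N-2)$ they deduced local nonradial bifurcation at an unbounded sequence of values of $\alpha$.

Da Silva and Moreira dos Santos proved that the Morse index is monotone for all $\alpha$ when $N=2$ [4], using a scaling special to the plane, and for large $\alpha$ when $N\ge3$ [5]. Figueroa and Neves [7] obtained bifurcation in $\alpha$ from the positive solution when $p$ is near $2(N+\alpha)/(N-2)$. Global bifurcation in the parameter $p$ was proved in [1, 2]. Recently, Du [6] gave explicit lower bounds for the Morse index when $K=1$, and [6, 8] constructed supercritical nonradial positive solutions by minimization in cones.

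To my knowledge, monotonicity on the whole interval $(\alpha_p,\infty)$ was not known for $N\ge3$, even for the positive solution.

### New results

Throughout, $N\ge3$, $p>2$, $K\ge1$ and $\alpha>\alpha_p$.

**Theorem A (monotonicity).**

(a) $\mu_1'(\alpha)<0$ for every $\alpha$.

(b) For every $i$, we have $\mu_i'(\alpha)<0$ whenever
$$-\mu_i(\alpha)\ge(N-2)\max\{2N-4,\ \alpha+2\}. \tag{1.5}$$

(c) Condition (1.5) holds in each of the following cases:

1. $p\ge6$, for all $i$ and all $\alpha$;
2. $\alpha+2\ge4(N-2)p^2/(p-2)^2$, for all $i$;
3. $i<K$ and $\alpha\ge2N-6$, which covers every $\alpha$ when $N=3$;
4. $i<K$ and $\ell_i(\alpha)\ge N-2$.

**Theorem B (analyticity).** Each $\mu_i$ is real analytic on $(\alpha_p,\infty)$. For large $\alpha$ it is the sum of a convergent series $\sum_{n\ge0}c_{i,n}\alpha^{2-n}$.

Let $\mathcal X=\{u\in C^1(\overline B):u|_{\partial B}=0\}$. Let $\mathcal N$ be the closure in $(\alpha_p,\infty)\times\mathcal X$ of the set of nonradial solutions $(\alpha,u)$ of (1.1). We call $\alpha_*$ a *global bifurcation point* if $(\alpha_*,u_{\alpha_*})\in\mathcal N$ and its component $\mathcal C$ in $\mathcal N$ is unbounded, or approaches $\alpha=\alpha_p$, or contains another radial solution. Put
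$$\ell_*=(p-2)(N-2)/4.$$

**Theorem C (global bifurcation).** If $\ell_i-\ell$ changes sign at $\alpha_*$ for some $i$ and some integer $\ell$, then $\alpha_*$ is a global bifurcation point. Such a point exists for every $i$ and every integer $\ell>\inf\ell_i$. If $p\ge2^*$, then $\inf\ell_i=\ell_*$.

Near the bifurcation point, the nodal domains of the solutions in $\mathcal C$ are homeomorphic to one ball and $K-1$ annuli. If $K=1$, all solutions in $\mathcal C$ are positive.

**Corollary D (classification).** Suppose $K=1$ or $p\ge6$. For an integer $\ell$, the equation $\ell_i(\alpha)=\ell$ has exactly one solution $\alpha_{i,\ell}$ if $\ell>\ell_*$, and none otherwise. Each $\alpha_{i,\ell}$ is a global bifurcation point, and $u_\alpha$ is nondegenerate for all other $\alpha$. The Morse index is nondecreasing on $(\alpha_p,\infty)$ and equals
$$K\sum_{0\le\ell\le\ell_*}\dim\mathcal H_\ell+\sum_{(i,\ell):\ \alpha_{i,\ell}<\alpha}\dim\mathcal H_\ell .$$

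I do not prove monotonicity in every case. For $2<p<6$ and $i\ge2$, the sign of $\mu_i'$ remains open on the bounded set where (1.5) fails. When $N=3$, this concerns only $\mu_K$.

The difficulty in Theorem A is that the $\alpha$-derivative of the potential changes sign. We split the variation of the solution into a change of the radial variable and a change of amplitude. One splitting proves (a) by a minimum principle. A second splitting reduces (b) to an elementary inequality.

We use the notation
$$a=\frac{N-2}2,\qquad k=\frac{p-2}2,\qquad\beta=\alpha+2,\qquad b=\frac\beta{2k}-a>0.$$

## 2. Proof of Theorem B

Put $\nu=2a/\beta$, and let $U$ solve
$$U''+\frac{1+2\nu}sU'+|U|^{2k}U=0,\qquad U(0)=1,\quad U'(0)=0.$$
The zeros of $U$ are simple. If $S=S(\nu)$ is the $K$-th zero, then $u_\alpha(r)=(\beta S/2)^{1/k}U(Sr^{\beta/2})$. This zero also exists for $\nu=0$, by [9, Proposition 1.1] with $s=2e^{-t/2}$.

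For $l>0$, let $\Psi$ be the solution of
$$\Psi''+\frac{1+2\nu}s\Psi'+\Big((p-1)|U|^{2k}-\frac{l(l+2\nu)}{s^2}\Big)\Psi=0 \tag{2.1}$$
with $\Psi\sim s^l$ at $0$. Set $F(\nu,l)=\Psi(S(\nu))$. The numbers $l_i=2\ell_i/\beta$ are zeros of $F(\nu,\cdot)$, with eigenfunctions $\Psi(Sr^{\beta/2})$.

We claim that $S$ and $F$ are analytic, including at $\nu=0$. Near $s=0$ we have $U\ne0$, and the usual contraction argument shows that $U$ and $s^{-l}\Psi$ are holomorphic in $(s^2,\nu,l)$. On intervals where $U\neq0$, the differential equations are analytic.

Near a zero of $U$, take $U$ as the independent variable. The system for $(s,U',\Psi,\Psi')$ then has a right side that is continuous in $U$ and holomorphic in the unknowns and in $(\nu,l)$. By Picard iteration, its solutions depend analytically on the initial data and parameters. Composing finitely many such maps proves the claim.

At a zero of $F$, Lagrange's identity gives
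$$-S^{1+2\nu}\Psi'(S)\,\partial_lF=2(l+\nu)\int_0^Ss^{2\nu-1}\Psi^2\,ds>0.$$
By (1.4), $l_i$ extends continuously to $\nu=0$ with a positive value. The implicit function theorem therefore shows that $l_i$ is analytic in $\nu$, including at $0$. Since $\mu_i=-\frac{\beta^2}4l_i(l_i+2\nu)$ and $\nu=2a/(\alpha+2)$, Theorem B follows. ∎

## 3. A formula for the derivative

Fix $i$, with eigenfunction $\psi$, and put $\lambda=-\mu_i$ and $\kappa=a+\ell_i$. Then $\kappa^2=a^2+\lambda$. We use $b$ as the parameter, so the goal is $\partial_b\lambda>0$.

Let $t=\log r$. Dots denote $t$-derivatives, and unmarked integrals are over $(-\infty,0)$. Put
$$v=r^au_\alpha,\qquad\phi=r^a\psi,\qquad W=e^{2kbt}|v|^{2k},\qquad V=(2k+1)W,$$
and normalize $\int\phi^2=1$. Then
$$\ddot v=(a^2-W)v,\qquad\ddot\phi=(\kappa^2-V)\phi,\qquad v(0)=\phi(0)=0.$$
By Section 2, near $-\infty$ the functions $e^{-at}v$ and $e^{-\kappa t}\phi$ are analytic in $(b,e^{\beta t})$ and have nonzero limits. This justifies discarding the boundary terms at $-\infty$ below.

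Define $z=\dot v+bv$ and $E=\dot\phi^2+(V-\kappa^2)\phi^2$. Then
$$\ddot z=(a^2-V)z,\qquad\dot W=2kWz/v,\qquad\dot E=\dot V\phi^2.$$
Both $V$ and $E$ are locally absolutely continuous. Away from the finitely many zeros of $v$ and $\phi$, write
$$X=\dot v/v,\qquad Y=\dot\phi/\phi,\qquad J=Y-X.$$

**Lemma 1.** Let $f,g\in C^1(-\infty,0]$, with $f(0)=0$ and with $\dot f,g$ bounded. Suppose that $\xi=fz+gv$ solves $\ddot\xi+(V-a^2)\xi=2\omega\dot v$ for a constant $\omega$. Then
$$\omega\,\partial_b\lambda=\int\big(2kgV\phi^2-\dot fE\big).$$

*Proof.* Let $\eta=\partial_bv+tv$. Differentiating the equation for $v$ gives
$$\ddot\eta+(V-a^2)\eta=2\dot v,\qquad\eta(0)=0,\qquad\partial_bV=2kV\eta/v.$$
The function $\xi-\omega\eta$ solves the homogeneous equation and tends to $0$ at $-\infty$, so it is a multiple of $z$. It vanishes at $0$, whereas $z(0)=\dot v(0)\ne0$. Hence $\xi=\omega\eta$, and
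$$\omega\,\partial_bV=f\dot V+2kgV.$$

Near a zero $t_j(b)$ of $v$, the potential $V$ is $|t-t_j(b)|^{2k}$ times a function that is $C^1$ in $b$. Thus $b\mapsto V$ is differentiable in $L^1(-\infty,0)$ (compare [9, Section 4]). Also, $\phi$ depends continuously on $b$ in $L^2\cap L^\infty$. The identity
$$(\lambda_{b'}-\lambda_b)\int\phi_{b'}\phi_b=\int(V_{b'}-V_b)\phi_{b'}\phi_b$$
therefore gives $\partial_b\lambda=\int\partial_bV\,\phi^2$. Finally, $\int f\dot V\phi^2=\int f\dot E=-\int\dot fE$. ∎

## 4. Proof of Theorem A(a)

Let $Q=\dot v^2+(W-a^2)v^2=z\dot v-v\dot z$. We have
$$\dot Q=2kWvz,\qquad\Big(Q-\frac k{k+1}Wv^2\Big)^{\displaystyle\cdot}=\frac{2kb}{k+1}Wv^2.$$
Hence $Q>0$, and $Q\asymp Wv^2\asymp e^{(2a+\beta)t}$ at $-\infty$. In particular,
$$H:=Q/v^2=-\dot X>0. \tag{4.1}$$

Choose
$$g=\frac1Q\int_{-\infty}^tQ,\qquad\dot f=\frac{2kgWv^2}Q,\qquad f(0)=0.$$
Both $g$ and $\dot f$ are bounded, and $\dot f>0$ almost everywhere. Direct differentiation gives
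$$\dot fz+\dot gv=v,\qquad\dot f\dot z+\dot g\dot v=\dot v-2kgWv.$$
Thus $\dot\xi=f\dot z+g\dot v+v$ and $\ddot\xi=(a^2-V)\xi+2\dot v$. Lemma 1 yields
$$\partial_b\lambda=\int\dot f\,\mathcal S,\qquad\mathcal S:=(2k+1)H\phi^2-E=\phi^2(2kH+\dot J).$$
Since $\dot H=\dot W-2XH$, we also have
$$\dot{\mathcal S}=2(2k+1)H\phi^2J. \tag{4.2}$$

Now let $i=1$, so that we may take $\phi>0$. The function $\mathcal S$ tends to $0$ at $-\infty$, to $+\infty$ at each interior zero of $v$, and to $2k\dot\phi(0)^2>0$ at $0$.

If $\mathcal S\le0$ somewhere, it therefore has a nonpositive local minimum inside a nodal interval of $v$. At this point (4.2) forces $J=0$ and $\dot J\ge0$. But then $\mathcal S\ge2kH\phi^2>0$, a contradiction. Hence $\mathcal S>0$ and $\partial_b\lambda>0$. ∎

## 5. Proof of Theorem A(b) and (c)

### 5.1. Bounds along the solution

Set
$$c=\frac{kb}{k+2},\qquad A=a+c,\qquad\gamma=a^2-c^2,$$
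$$y=X+c,\qquad\zeta=ky+2c=\frac{kz}v,\qquad d=(k+1)y^2+W-\gamma.$$
Then $\beta=2kA+4c$, and
$$\dot y=y\zeta-d,\qquad\dot W=2W\zeta,\qquad\dot d=(4c-2y)d+2\gamma\zeta. \tag{5.1}$$
With $P=a-X=A-y$, define
$$\Xi=W+(k+1)P^2-(N+\alpha)P=d-kA^2-4cA+2cy.$$
Equations (5.1) give the Pohozaev identity $(v^2\Xi)^{\displaystyle\cdot}=2kb(\dot v-av)^2$. Thus $\Xi>0$, and
$$d\ge kA^2+4cA-2cy,\qquad d\ge(k+1)y^2-\gamma. \tag{5.2}$$
Using the first bound for $|y|\le A$ and the second for $|y|\ge A$, we obtain
$$d\ge A\big(k\max\{A,|y|\}+2c\big)\ge A|\zeta|. \tag{5.3}$$

The next lemma applies Du's argument for $K=1$ [6, Section 3], which uses the same Pohozaev function, to each nodal interval.

**Lemma 2.** $\ell_K>\ell_0:=\dfrac{(p-2)(N+\alpha)}{2p}>\ell_*$.

*Proof.* Let $\varphi=e^{(\ell_0-ka)t}|v|^{k+1}$. Then $\dot\varphi/\varphi=a+\ell_0-(k+1)P$ and $\dot P=P^2-2aP+W$. Consequently,
$$\ddot\varphi+\big(V-(a+\ell_0)^2\big)\varphi=k\,\Xi\,\varphi.$$
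The restrictions of $\varphi$ to the $K$ nodal intervals are disjointly supported $H^1_0$ functions. Their Rayleigh quotients for $-\partial_t^2-V$ are less than $-(a+\ell_0)^2$. The min–max principle gives $\ell_K>\ell_0$. Finally, $\ell_0=ka+k^2b/(k+1)$ and $\ell_*=ka$. ∎

*Proof of Theorem A(c).* Condition (1.5) reads $\lambda\ge2a\max\{4a,\beta\}$.

1. If $p\ge6$, then $\beta>2ka\ge4a$ and $\ell_0\ge(2a+\beta)/3$. Hence
$$\lambda\ge\tfrac19(2a+\beta)(8a+\beta)=2a\beta+\tfrac19(\beta-4a)^2.$$
2. Here $\beta\ge4a$ and $\lambda\ge\ell_0^2\ge(p-2)^2\beta^2/(4p^2)\ge2a\beta$.
3. Here $\beta\ge4a$, and (1.3) gives $\lambda>a\beta+\beta^2/4\ge2a\beta$.
4. Here $\lambda\ge8a^2$, which suffices if $\beta\le4a$. Otherwise case 3 applies. ∎

### 5.2. A second splitting

The function $D=v^2d$ is $C^1$ and positive on $(-\infty,0]$, and $\dot D=2cD+2\gamma v^2\zeta$. Define $\theta,\sigma,\Omega$ by
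$$D(1-\theta)=ka^2\Big(v^2+2b\int_{-\infty}^tv^2\Big),\qquad\sigma=a^2\theta+c^2(1-\theta),\qquad\Omega=\frac\sigma d=\frac{\sigma v^2}D.$$
Since $(D(1-\theta))^{\displaystyle\cdot}=2a^2v^2\zeta$, we find
$$\dot\theta=2c(1-\theta)-2\Omega\zeta,\qquad\big(D(\theta-c/A)\big)^{\displaystyle\cdot}=\frac{2ac}Av^2(d-A\zeta)\ge0. \tag{5.4}$$
Thus $c/A\le\theta<1$. It follows that
$$\sigma\le aA\theta,\qquad\sigma\ge cA(1-\theta)>0. \tag{5.5}$$
By (5.3), $\Omega$ is bounded.

We apply Lemma 1 with $g=\theta/k$, $\dot f=\theta+2\Omega$ and $f(0)=0$. To check its hypothesis, let $\chi=(k+1)y-c$. Then
$$k\dot\xi=kf\dot z+v(\theta\chi+2c),\qquad k\dot z=v(\chi\zeta-kd),$$
$$(v\chi)^{\displaystyle\cdot}+(V-a^2)v=kv(a^2+W+cX).$$
Using $\Omega d=c^2+\gamma\theta$, we get
$$\begin{aligned}\frac kv\big(\ddot\xi+(V-a^2)\xi\big)&=(\theta+2\Omega)(\chi\zeta-kd)+\dot\theta\chi+k\theta(a^2+W+cX)+2cX\\&=k\theta\,[\,y\chi-d-2\gamma+a^2+W+cX\,]+2c(k+2)X.\end{aligned}$$
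The bracket vanishes, and the last term equals $2kbX$. So the hypothesis holds with $\omega=b$.

Since $2V\phi^2-E=2\kappa^2\phi^2-(\phi\dot\phi)^{\displaystyle\cdot}$, Lemma 1 gives
$$b\,\partial_b\lambda=\int\big(2\kappa^2\theta\phi^2+\dot\theta\phi\dot\phi-2\Omega E\big).$$
Using (5.4) and $\int2(1-\theta)\phi\dot\phi=\int\dot\theta\phi^2$, we obtain
$$\frac b2\partial_b\lambda=\int\Big((\lambda\theta+\sigma)\phi^2-\Omega\phi^2\big[\zeta(Y+c)+Y^2+V-\kappa^2\big]\Big).$$
Now substitute $Y=J+y-c$ and put $\Lambda=\lambda\theta/\sigma$. This yields
$$\frac b2\partial_b\lambda=\int\Omega\phi^2G,\qquad G=\Lambda d+\lambda-2kW-J^2-(k+2)yJ. \tag{5.6}$$
By (5.5), $\Lambda\ge\lambda/(aA)$.

### 5.3. Adding an exact derivative

Define
$$\rho=\frac{\gamma\zeta}d,\qquad\tau=\frac{c\gamma(1-\theta)}\sigma,\qquad R=2c+2\rho-\tau.$$
By (5.5), $\tau$ lies between $0$ and $\gamma/A$. We have $\dot\sigma=2\sigma(\tau-\rho)$ and $c+\tau=ca^2/\sigma$. Together with (5.1), these give
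$$\dot\Omega=2(y-R)\Omega,\qquad\dot\tau=2(c+\tau)(\rho-\tau),\qquad\dot\rho=-k\gamma+(k+2)y\rho-4c\rho-2\rho^2.$$
Also, $\dot J=\lambda-2kW-J^2-2(y-c)J$.

For a function $T$, we have $(\Omega\phi^2T)^{\displaystyle\cdot}=\Omega\phi^2\,\mathcal DT$, where
$$\mathcal DT=\dot T+(2J+4y-2c-2R)T.$$
In particular,
$$\mathcal D(J+R)=\lambda-2kW+J^2+2yJ+M,\qquad\mathcal Dy=\gamma-W+3y^2+2yJ-2yR,$$
where
$$\begin{aligned}M&=\dot R+(4y-2c-2R)R\\&=-2k\gamma+(2k+12)y\rho+8cy-12c^2-30c\rho-12\rho^2+\tau(12c+6\rho-4y).\end{aligned}$$

Take $T=5(J+R)-2ky$. Because $\Omega=\sigma v^2/D$ and $\rho=k\gamma vz/D$, the function $\Omega\phi^2T$ is $C^1$ across the zeros of $v$ and $\phi$. It vanishes at both ends of the half-line. Hence (5.6) gives
$$2b\,\partial_b\lambda=\int\Omega\phi^2(4G+\mathcal DT),$$
with
$$4G+\mathcal DT=4\Lambda d+9\lambda-16kW+J^2+2(1-4k)yJ-2k\gamma-6ky^2+4kyR+5M.$$

It remains to prove that this expression is positive. By homogeneity we may assume $A=1$: divide $a,c,\beta,y,J,\rho,\tau$ by $A$, and $d,W,\gamma,\lambda$ by $A^2$. Put
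$$m=\max\{2\gamma,k\},\qquad j=m-k.$$
Condition (1.5) then gives $\Lambda\ge\lambda/a\ge8c+4m$. Substitute $W=d+\gamma-(k+1)y^2$ and use $J^2+2(1-4k)yJ\ge-(1-4k)^2y^2$. We obtain $4G+\mathcal DT\ge\mathcal P$, where
$$\begin{aligned}\mathcal P={}&(32c+16j)d+36a(2c+m)-28k\gamma+(18k-1)y^2\\&+(8k+40)cy-60c^2+Z_1+Z_2,\\ Z_1={}&\rho\,[(18k+60)y-150c-60\rho+30\tau],\\ Z_2={}&\tau\,[60c-(4k+20)y].\end{aligned}$$
The following lemma therefore completes the proof of Theorem A(b).

### 5.4. An elementary inequality

**Lemma 3.** Let $k>0$, $0<c<1$, $a=1-c$ and $\gamma=1-2c$. Suppose that
$$\text{(I)}\quad d\ge k+4c-2cy,\qquad\qquad\text{(II)}\quad d\ge(k+1)y^2-\gamma,$$
that $\rho=\gamma(ky+2c)/d$, and that $\tau$ lies between $0$ and $\gamma$. Then $\mathcal P>0$.

*Proof.* As in (5.3), $d\ge k$ and $|\rho|\le|\gamma|$.

**Case 1: $\gamma\ge0$.** Put $h=m-2\gamma\ge0$, and note that $c\gamma\le1/8$. In the term $(32c+16j)d$, apply (I) with weight $16c$, and $d\ge y^2-\gamma$ with weight $16(c+j)$. Using $a=\gamma+c$, we get
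$$\begin{aligned}\mathcal P\ge{}&(7+24\gamma)y^2+76c^2+128c\gamma+16\gamma^2+12j\gamma\\&+k(2y^2+8cy+16c)+h(16y^2+8\gamma)+Z,\end{aligned} \tag{5.7}$$
where
$$Z=18ky\rho+60\rho(y-\rho)-150c\rho+\tau[60c+30\rho-(4k+20)y]+(24+16\gamma)cy.$$
Let $\delta=2c\gamma/(k+4c)\le\gamma/2$. We claim that
$$Z\ge-30\gamma\delta-75c\gamma-(16+18\gamma+4h\gamma)|y|. \tag{5.8}$$

*Suppose $y\ge0$.* Then $0\le\rho\le\gamma$, and (I) gives $\rho\le\delta+(\gamma-\delta)y$. Hence $\rho\le\gamma(1+y)/2$ and $\rho-y\le\delta(1-y)$, so that $\rho(\rho-y)\le\gamma\delta/2$. Therefore
$$Z\ge-30\gamma\delta-75c\gamma-\big[75c\gamma+(4k+20)\gamma-(24+16\gamma)c\big]y.$$
Since $k\le2\gamma+h$, the bracket is at most $35c\gamma+28\gamma+4h\gamma\le16+18\gamma+4h\gamma$.

*Suppose $y<0$.* If $\rho\le0$, then $y\le\rho\le0$, and the first four terms of $Z$ sum to at least $-10\gamma|y|$. If $\rho>0$, then $\rho\le\delta$, and they sum to at least
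$$-30\gamma\delta-75c\gamma-(18k+60)\delta|y|.$$
Here
$$(18k+60)\delta=(18k+120c)\delta+60\gamma\delta\le60c\gamma+30\gamma^2=30\gamma.$$
Since $30\gamma+(24+16\gamma)c=12+18\gamma+16c\gamma\le14+18\gamma$, the claim (5.8) follows.

Next, $30\gamma\delta\le15(k+j)\delta\le30c\gamma+\frac{15}2j\gamma$. Both $2y^2+8cy+16c$ and $16y^2-4\gamma|y|+8\gamma$ are nonnegative. Thus (5.7) and (5.8) imply
$$\mathcal P\ge(7+24\gamma)y^2-(16+18\gamma)|y|+76c^2+23c\gamma+16\gamma^2.$$
The last three terms equal $94c^2-41c+16$, which exceeds $11$. The first two sum to at least $-10$, because $(8+9\gamma)^2\le10(7+24\gamma)$ on $[0,1]$. (By convexity it suffices to check the endpoints.) Hence $\mathcal P>0$.

**Case 2: $\gamma<0$.** Put $w=-\gamma=2c-1$. Then $j=0$, $m=k$, $a+w=c$, and $|\rho|,|\tau|\le w\le c$. Whenever $\rho\le0$,
$$Z_1\ge|\rho|(90c-60y)-18kw|y|. \tag{5.9}$$

*Suppose $y\ge3c/2$.* Then $\rho\le0$, so $Z_1\ge w(90c-60y)-18kwy$. Also $Z_2\ge-30cw$ and $d\ge y^2$. Hence
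$$\mathcal P\ge y\big[(32c-1)y+40c-60w\big]+12ac+k(18y^2-18wy+28w).$$
This is positive, since $(32c-1)y\ge45c^2>20c$ and $w\le c<1$.

*Suppose $y<3c/2$.* We claim that
$$Z_1\ge-54kw|y|. \tag{5.10}$$
For $\rho\le0$ this follows from (5.9). If $\rho>0$, then $y<0$, and $\rho\le kw|y|/d\le k/2$ by (I). Consequently,
$$-Z_1\le\rho L,\qquad L:=(18k+60)|y|+150c+30w+30k.$$
Apply (I) with weight $45$, and $d\ge(k+1)y^2$ with weight $9$. Since $60-90c\le30a$,
$$54d-L\ge k(9y^2-18|y|+15)+(9y^2-30a|y|+30a)\ge0.$$
Thus $\rho L\le54kw|y|$, which proves (5.10).

We also have $Z_2\ge-w(60c-20y)-4kw|y|$. In the term $32cd$, apply (I) with weight $32c-2$ and (II) with weight $2$. This gives
$$\mathcal P\ge\big[y^2+4a(16c-5)y+124ac+2w\big]+k\big[20y^2-(4+62w)|y|+30+28w\big].$$
The first bracket is positive because $4a^2(16c-5)^2\le484a^2c^2\le121ac$. The second is positive because $(4+62w)^2<80(30+28w)$ on $[0,1]$, again by checking the endpoints. ∎

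## 6. Proofs of Theorem C and Corollary D

### 6.1. The left endpoint

**Lemma 4.** If $p\ge2^*$, then $\ell_i(\alpha)\to\ell_*$ as $\alpha\downarrow\alpha_p$, for every $i$.

*Proof.* Here $b\to0$. By Lemma 2, it suffices to show that $\ell_1\to ka$. The function $q=e^{bt}v$ satisfies $W=|q|^{2k}$ and
$$\ddot q-2b\dot q+(b^2-a^2)q+|q|^{2k}q=0.$$
Its energy $\mathcal E=\dot q^2+(b^2-a^2)q^2+|q|^{2k+2}/(k+1)$ satisfies $\dot{\mathcal E}=4b\dot q^2$ and $\mathcal E(-\infty)=0$. By (4.1), $q$ has one critical point in each nodal interval. Therefore
$$\mathcal E(0)\le8Kb\,\|q\|_\infty\|\dot q\|_\infty\le Cb\,(1+\mathcal E(0)),$$
with $C$ independent of $b$. Hence $\mathcal E\to0$ uniformly, and $q,\dot q$ stay bounded.

Normalize the positive first eigenfunction by $\max\phi=1$, and translate a maximum point to the origin. At that point $a^2\le\kappa^2\le V$. Along a subsequence, $\kappa\to\kappa_0$ and $q$ converges locally to a nonzero, zero-energy solution $q_0$ of $\ddot q=a^2q-|q|^{2k}q$. Such a solution has no zeros and decays exponentially at $\pm\infty$. In particular, the translated boundary point tends to $+\infty$.

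The limit of $\phi$ is thus a bounded positive solution on $\mathbb R$ of
$$\ddot\phi=\big(\kappa_0^2-(2k+1)|q_0|^{2k}\big)\phi,$$
and hence an $L^2$ eigenfunction. Direct calculation shows that $|q_0|^{k+1}$ is a positive eigenfunction of the same operator, with $(k+1)a$ in place of $\kappa_0$. Two positive functions cannot be orthogonal, so $\kappa_0=(k+1)a$. ∎

### 6.2. Proof of Theorem C

Each $\ell_i$ is analytic and tends to infinity. Thus degenerate parameters are isolated, and $\ell_i-\ell$ changes sign somewhere for every $\ell>\inf\ell_i$. Lemmas 2 and 4 identify this infimum when $p\ge2^*$.

Let $\alpha_*$ be a sign-change point. Let $I$ be the set of integers $\ell$ for which some $\ell_i-\ell$ changes sign at $\alpha_*$. Each $\ell\in I$ arises from exactly one $i$, because the $\ell_i$ are distinct. Put $n=\max I\ge1$.

Let $O(2)$ and its dihedral subgroup $D_n$ act on $(x_1,x_2)$. Expansion in powers of $x_1\pm\mathrm ix_2$ shows that a $D_n$-invariant polynomial of degree at most $n$ is the sum of an $O(2)$-invariant polynomial and a multiple of $\operatorname{Re}(x_1+\mathrm ix_2)^n$. Therefore
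$$\sum_{\ell\in I}\dim\mathcal H_\ell^{D_n}=1+\sum_{\ell\in I}\dim\mathcal H_\ell^{O(2)}.$$
Choose $\Gamma\in\{D_n,O(2)\}$ for which the sum is odd. By separation of variables, (1.2) holds for $\Gamma$-invariant functions with $\mathcal H_\ell^\Gamma$ in place of $\mathcal H_\ell$. Hence the $\Gamma$-invariant Morse index $\operatorname{ind}_\Gamma u_\alpha$ changes parity at $\alpha_*$.

For every $p>2$, the map
$$\mathcal T(\alpha,u)=(-\Delta)^{-1}\big(|x|^\alpha|u|^{p-2}u\big)$$
is continuous and compact on $\mathcal X^\Gamma$, and it is $C^1$ in $u$. At a nondegenerate $u_\alpha$, the Leray–Schauder index of $\mathrm{id}-\mathcal T(\alpha,\cdot)$ is $(-1)^{\operatorname{ind}_\Gamma u_\alpha}$. This index therefore changes at $\alpha_*$.

Rabinowitz's theorem [11], in its standard index-jump form, now gives a closed connected set $\mathcal C'\ni(\alpha_*,u_{\alpha_*})$ in the closure of the solutions off the branch $\{(\alpha,u_\alpha)\}$. This set is noncompact or contains another point of that branch.

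Let $\mathcal R$ be the set of radial solutions off the branch. By radial nondegeneracy and the implicit function theorem, $\mathcal R$ is closed. Hence $\mathcal C'\subset\mathcal N\cup\mathcal R$, and in particular $(\alpha_*,u_{\alpha_*})\in\mathcal N$.

Suppose that $\mathcal C$ is compact and contains no other radial solution. Since $\mathcal N$ is locally compact, $\mathcal C$ has a compact, relatively open neighbourhood in $\mathcal N$ that misses $\mathcal R$. This neighbourhood is open and closed in $\mathcal N\cup\mathcal R$, so it contains $\mathcal C'$. Then $\mathcal C'\subset\mathcal C$, contradicting Rabinowitz's alternative. A noncompact $\mathcal C$ is unbounded or approaches $\alpha=\alpha_p$, by compactness of $\mathcal T$. So $\alpha_*$ is a global bifurcation point.

The statement on nodal domains follows from $C^1$-closeness, as in [9, Section 5], because $\partial_ru_{\alpha_*}\ne0$ on the nodal spheres and on $\partial B$. Finally, the positive solutions form an open and closed subset of the solution set, by Hopf's lemma and because the zero solution is isolated. This gives the assertion for $K=1$. ∎

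### 6.3. Proof of Corollary D

By Theorem A, (1.4) and Lemma 2, each $\ell_i$ is strictly increasing, tends to infinity, and exceeds $\ell_*$. If $p\ge2^*$, which includes all $p\ge6$, its range is $(\ell_*,\infty)$ by Lemma 4.

It remains to consider $K=1$ and $p<2^*$, where $0<\ell_*<1$. The function $-U'$ solves (2.1) with $l=1$ and is positive on $(0,S]$. Sturm comparison gives $F(\nu,l)>0$ for $l\ge1$. This also holds at $\alpha=0$, where $U$ still has a zero because $p<2^*$. By continuity of $F$, we get $\ell_1(0^+)<1$. Hence $\ell_1$ takes each positive integer value exactly once.

In both cases, the remaining assertions follow from (1.2) and Theorem C. ∎
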